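\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\def\d{\,{\mathrm d}}
\def\ii{{\mathrm i}}
\def\E{{\mathbb E}}
\def\R{{\mathbb R}}
\def\N{{\mathbb N}}
\def\Z{{\mathbb Z}}
\def\T{{\mathbb T}}
\def\PP{{\mathbb P}}
\def\FF{{\mathbb F}}
\def\GG{{\mathbb G}}
\def\HH{{\mathbb H}}
\def\P{{\mathcal P}}
\def\L{{\mathcal L}}
\def\F{{\mathcal F}}
\def\G{{\mathcal G}}
\def\A{{\mathcal A}}
\def\W{{\mathcal W}}
\newcommand{\indep}{\perp\!\!\!\perp}

\begin{document}

\title[Mimicking and the dimension of the common noise]{Markovian mimicking of conditional laws and the dimension of the common noise}
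\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lacker, Shkolnikov and Zhang proved that the laws of the conditional marginals of an It\^o process can be reproduced by a conditional McKean-Vlasov equation, provided the common noise coefficient is Markovian to begin with. We treat arbitrary coefficients. Mimicking is always possible with countably many common Brownian motions, and the rank of an explicit covariance form bounds the number required. This bound is optimal. In particular, there is a small perturbation of one-dimensional Brownian motion, with continuous coefficients and one common Brownian motion, which no Markovian equation with finitely many common Brownian motions can mimic, whatever its integrable coefficients. Lipschitz factor models, in contrast, can be mimicked with no noise at all. The lower bound comes from a rigidity property of generic continuous diffusion coefficients. We also decide two uniqueness questions of the same authors: uniqueness passes from the Fokker-Planck equation on the space of measures to the stochastic Fokker-Planck equation, but not from the latter to the McKean-Vlasov equation.
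\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper studies $\R^d$-valued It\^o processes driven by a private and a common noise,
\begin{equation}\label{ito}
\d X_t=b_t\d t+\sigma_t\d W_t+\gamma_t\d B_t,\qquad t\in[0,T],
\end{equation}
through their conditional laws $\mu_t=\L(X_t\,|\,\G_t)$. The underlying space carries complete filtrations $\GG\subset\FF$ and independent $\FF$-Brownian motions $W$ and $B$, with $B$ adapted to $\GG$. The dimension of $W$ is $d$, and that of $B$ is $n\in\{0,1,\ldots,\infty\}$. If $n=\infty$, then $B$ is a sequence of independent Brownian motions and $\R^n$ stands for $\ell^2$. Matrices carry the Hilbert-Schmidt norm. The coefficients are $\FF$-progressive, and we always assume
\begin{gather}
\E\int_0^T\big(|b_t|+|\sigma_t|^2+|\gamma_t|^2\big)\d t<\infty,\label{integ}\\
\F_t\indep\G_T\,|\,\G_t\ \text{ for all }t,\qquad W\text{ is a Brownian motion for }(\F_t\vee\G_T)_{t\in[0,T]}.\label{compat}
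\end{gather}
Condition \eqref{compat} is the usual compatibility condition; see \cite[Lemma 2.1]{LSZ}. It gives $\mu_t=\L(X_t\,|\,\G_T)$, so $\mu$ has a version which is continuous in the space $\P(\R^d)$ of probability measures with the weak topology.

We call $X$ a \emph{conditional It\^o process with $n$ common noises}. We call it \emph{Markovian} if it solves a conditional McKean-Vlasov equation with Borel coefficients,
\begin{equation}\label{MKV}
\d X_t=b(t,\mu_t,X_t)\d t+\sigma(t,\mu_t,X_t)\d W_t+\gamma(t,\mu_t,X_t)\d B_t.
\end{equation}
The word refers only to the form of the coefficients. A conditional It\^o process $\widehat X$, possibly on another space, \emph{mimics} $X$ if $\L(\widehat\mu_t)=\L(\mu_t)$ for all $t$. This is equivalent to $\L(\widehat X_t,\widehat\mu_t)=\L(X_t,\mu_t)$ for all $t$.

Without conditioning, every It\^o process has the marginals of a solution of a Markovian equation \cite{Gy,BS}. Lacker, Shkolnikov and Zhang \cite[Corollary 1.6]{LSZ} proved a conditional version in which $b$ and $\sigma$ are arbitrary but $\gamma_t$ is assumed to be a function of $(t,\mu_t,X_t)$. That assumption excludes stochastic volatility in the common noise, as well as controlled common noise. Our main results describe what happens without it.

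\subsection{Mimicking with a general common noise coefficient}

For $\varphi\in C_c^\infty(\R^d)$, set
\[
Z^\varphi_t=\E\big[\gamma_t^\top\nabla\varphi(X_t)\,\big|\,\G_t\big]\in\R^n,\qquad a_t=\sigma_t\sigma_t^\top+\gamma_t\gamma_t^\top .
\]
Under \eqref{compat}, conditioning on $\G_t$ annihilates square-integrable $\mathrm dW$-integrals and turns $\int_0^t\eta_s\cdot\mathrm dB_s$ into $\int_0^t\E[\eta_s|\G_s]\cdot\mathrm dB_s$ \cite[Lemma B.1]{LSZ}. (For $n=\infty$, apply this to each coordinate and sum in $L^2$.) Hence
\begin{equation}\label{SPDEgen}
\d\langle\mu_t,\varphi\rangle=\E\big[b_t\cdot\nabla\varphi(X_t)+\tfrac12a_t:\nabla^2\varphi(X_t)\,\big|\,\G_t\big]\d t+Z^\varphi_t\cdot\mathrm dB_t .
\end{equation}
Fix a sequence $(\varphi_j)$ which is dense in $C_c^\infty(\R^d)$ for the norm $\|\nabla\varphi\|_\infty$.

\begin{definition}
The \emph{rank} $n_*\in\{0,1,\ldots,\infty\}$ of $X$ is the essential supremum over $(t,\omega)$ of the rank of the matrix
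\[
\big(\E[Z^{\varphi_j}_t\cdot Z^{\varphi_k}_t\,|\,\mu_t]\big)_{j,k\ge1}.
\]
\end{definition}

A Markovian process has $n_*\le n$. In general the matrix is an average of matrices of rank at most $n$, and $n_*$ may be infinite even if $n=1$.

\begin{theorem}\label{thm:mimic}
Every conditional It\^o process $X$ is mimicked by a Markovian one with $n_*$ common noises. Its coefficients can be chosen so that, a.s.\ for a.e.\ $t$,
\[
\widehat b(t,\mu_t,X_t)=\E[b_t\,|\,\mu_t,X_t],\qquad(\widehat\sigma\widehat\sigma^\top+\widehat\gamma\widehat\gamma^\top)(t,\mu_t,X_t)=\E[a_t\,|\,\mu_t,X_t].
\]
\end{theorem}

For example, if $\gamma_t=\gamma_0(t,\mu_t,X_t)\Sigma_t$, where $\gamma_0$ has $k$ columns and $\Sigma$ is $\GG$-progressive, then $n_*\le k$. The appearance of infinitely many Brownian motions is analogous to that of martingale measures in relaxed control \cite{EM}.

\subsection{How many common noises are needed?}

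Marginals do not determine coefficients. For regular densities one may trade diffusion for drift, and even remove the noise altogether; see \cite{ABR,Co} for recent work. So a large rank does not by itself rule out a mimicking equation with few noises. In fact, Lipschitz models need none, however degenerate they are. We write $\W_p$ for the $p$-Wasserstein distance on $\P_p(\R^d)$.

\begin{proposition}\label{prop:lip}
Let $H$ be a separable Hilbert space. Suppose $U=(X,Y)$ is $\R^d\times H$-valued, $\E|U_0|^2<\infty$, and
\[
\d U_t=\mathfrak b(t,\mu_t,U_t)\d t+\mathfrak s(t,\mu_t,U_t)\d W_t+\mathfrak g(t,\mu_t,U_t)\d B_t,\qquad\mu_t=\L(X_t\,|\,\G_t),
\]
where the coefficients are jointly Lipschitz on $[0,T]\times\P_2(\R^d)\times(\R^d\times H)$. Then $X$ is mimicked by a Markovian process with $\widehat\sigma=0$ and no common noise.
\end{proposition}

Our main theorem shows that the opposite extreme occurs for continuous coefficients.

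\begin{theorem}\label{thm:lower}
Let $N\in\{1,2,\ldots,\infty\}$ and $\varepsilon>0$. Take $T=2$, $d=n=1$, and let $\GG$ be generated by $B$. There are $\GG$-adapted random fields $b_t(x)$ and $\gamma_t(x)$ with the following properties.
\begin{enumerate}[(1)]
\item They are continuous in $(t,x)$, vanish for $x\notin[0,1]$, and satisfy $|b|+|\gamma|\le\varepsilon$. They are smooth in $x$, and each $x$-derivative is bounded by a constant.
\item The strong solution of
\[
\d X_t=b_t(X_t)\d t+\d W_t+\gamma_t(X_t)\d B_t,
\]
with $X_0$ standard Gaussian and independent of $(W,B)$, has rank $N$.
\item Every Markovian process which mimics $X$ has at least $N$ common noises.
\end{enumerate}
\end{theorem}

Thus the bound of Theorem \ref{thm:mimic} is attained at every value. The case $N=\infty$ shows that the mimicking theorem of \cite{LSZ} is false for general $\gamma$ within the class of equations with finite-dimensional common noise. In (3), all three coefficients of the competing process are arbitrary, subject only to \eqref{integ}.

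The proof rests on Proposition \ref{prop:rigid}, which involves no conditional laws. For a Baire-generic continuous volatility in a class of diffusions on a torus, it says that \emph{no} It\^o process with the same marginals has a smaller projected diffusion matrix. The mechanism is that the density comes arbitrarily close to zero near a dense family of hyperplanes, whereas the difference between two admissible diffusion terms is continuous across hyperplanes. That continuous coefficients can produce very irregular densities is known from Fabes and Kenig \cite{FK} and Bauman \cite{Ba}. The use of Baire category to obtain strong solutions follows \cite{BMO}.

We do not know whether finitely many common noises always suffice under H\"older assumptions, which lie between Proposition \ref{prop:lip} and Theorem \ref{thm:lower}.

\subsection{Superposition with countably many common noises}

For Borel coefficients as in \eqref{MKV}, put $a=\sigma\sigma^\top+\gamma\gamma^\top$ and
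\[
L_{t,m}\varphi=b(t,m,\cdot)\cdot\nabla\varphi+\tfrac12a(t,m,\cdot):\nabla^2\varphi,\qquad G_{t,m}\varphi=\langle m,\gamma(t,m,\cdot)^\top\nabla\varphi\rangle .
\]
For a Markovian process, \eqref{SPDEgen} becomes the stochastic Fokker-Planck equation
\begin{equation}\label{SPDE}
\d\langle\mu_t,\varphi\rangle=\langle\mu_t,L_{t,\mu_t}\varphi\rangle\d t+G_{t,\mu_t}\varphi\cdot\mathrm dB_t,\qquad\varphi\in C_c^\infty(\R^d).
\end{equation}
By It\^o's formula, $P_t=\L(\mu_t)$ then solves the Fokker-Planck equation on $\P(\R^d)$:
\begin{equation}\label{FPE}
\langle P_t-P_0,F\rangle=\int_0^t\!\!\int\Big[\sum_i\partial_if\,\langle m,L_{s,m}\psi_i\rangle+\frac12\sum_{i,j}\partial_{ij}f\;G_{s,m}\psi_i\cdot G_{s,m}\psi_j\Big]P_s(\mathrm dm)\d s .
\end{equation}
Here $F(m)=f(\langle m,\psi_1\rangle,\ldots,\langle m,\psi_k\rangle)$, with $f\in C^2(\R^k)$ and $\psi_i\in C_c^\infty(\R^d)$, and the derivatives of $f$ are evaluated at the same point. Solutions of \eqref{SPDE} and \eqref{FPE} are always understood to be continuous in time and to satisfy
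\begin{equation}\label{integ2}
\int_0^T\!\!\int\big\langle m,(|b|+|\sigma|^2+|\gamma|^2)(t,m,\cdot)\big\rangle\,P_t(\mathrm dm)\d t<\infty .
\end{equation}
Theorem \ref{thm:mimic} requires the following converse.

\begin{theorem}\label{thm:super}
Let $n\in\{0,1,\ldots,\infty\}$, and let $(P_t)$ solve \eqref{FPE}. Then \eqref{MKV} has a solution, on some space satisfying \eqref{compat}, with $\L(\mu_t)=P_t$ for all $t$.
\end{theorem}

For $n=d$ and under an $L^p$ condition with $p>1$, this is the combination of \cite[Theorems 1.3 and 1.5]{LSZ}. Related results are in \cite{Re,FM} and, without common noise, in \cite{Pi}. Our proof applies the finite-dimensional superposition principle of Figalli and Trevisan \cite{Fi,Tr} to many conditionally independent particles, and then recovers the common noise from de Finetti's theorem. Representing solutions of SPDEs by exchangeable particles is an idea we take from Kurtz and Xiong \cite{KX}.

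\subsection{Mean field control}

In \cite[Theorem 8.3]{LSZ}, under a convexity condition and for uncontrolled common noise, each weak control is replaced by a Markovian one with the same laws $\L(X_t,\mu_t)$. Theorem \ref{thm:lower} shows that this fails for controlled common noise, already for
\[
\d X_t=\alpha^1_t\d t+\d W_t+\alpha^2_t\d B_t,\qquad\alpha_t\in[-1,1]^2 .
\]
Indeed, take $N\ge2$, $\varepsilon=1$ and $\alpha_t=(b_t(X_t),\gamma_t(X_t))$. Any feedback of $(t,X_t,\mu_t)$ yields a Markovian process with one common noise, and so cannot reproduce these laws. Theorem \ref{thm:mimic} identifies a class of Markovian dynamics large enough to do so.

\subsection{Uniqueness}

In \cite[Section 1.6]{LSZ} it is observed that uniqueness passes from \eqref{MKV} to \eqref{SPDE} and from \eqref{SPDE} to \eqref{FPE}, and it is suggested that the reverse implications also hold. One of them does, by an argument of Stroock and Varadhan \cite[Theorem 6.2.3]{SV}.

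\begin{proposition}\label{prop:unique}
Suppose that for every $(s,m)$, equation \eqref{FPE} has at most one solution on $[s,T]$ with $P_s=\delta_m$. Then the law of a solution $\mu$ of \eqref{SPDE} is determined by the law of $\mu_0$.
\end{proposition}

The other one is false.

\begin{theorem}\label{thm:nonunique}
Let $T=2$, $d=n=1$ and $\gamma\equiv1$. There are bounded Borel coefficients $b$ and $\sigma$, continuous on $[0,2]\times\P_1(\R)\times\R$, such that:
\begin{enumerate}[(1)]
\item From every initial time and initial measure, \eqref{SPDE} has a pathwise unique strong solution. From every initial time and initial law, \eqref{FPE} has a unique solution.
\item Equation \eqref{MKV} has two strong solutions with the same $(X_0,W,B)$ and different laws.
\end{enumerate}
\end{theorem}

Uniqueness proofs for McKean-Vlasov equations commonly add a uniqueness hypothesis on the linearized equation \cite{BR,Pi}. Theorem \ref{thm:nonunique} shows that some such hypothesis is needed.

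\subsection{Outline of the paper}

Section \ref{sec:super} proves Theorem \ref{thm:super}, and Section \ref{sec:mimic} deduces Theorem \ref{thm:mimic}. Section \ref{sec:rigid}, which can be read on its own, establishes the rigidity property. Section \ref{sec:lower} transfers it to conditional laws and proves Theorem \ref{thm:lower}. Section \ref{sec:unique} constructs the example of Theorem \ref{thm:nonunique}. The two appendices prove Propositions \ref{prop:lip} and \ref{prop:unique}.

\section{Superposition from Fokker-Planck equation on $\P(\R^d)$ to SDE}\label{sec:super}

We use the following result \cite[Theorem 2.5]{Tr}. Suppose a weakly continuous curve $(\nu_t)$ in $\P(\R^k)$ solves a Fokker-Planck equation with Borel drift $\beta$ and positive semidefinite diffusion matrix $\alpha$, and $\int_0^T\langle\nu_t,|\beta|+|\alpha|\rangle\d t<\infty$. Then the associated martingale problem has a solution with marginals $\nu_t$.

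\medskip

\noindent\textbf{Proof of Theorem \ref{thm:super}. Step 1 (Particles).}
On $E=(\R^d)^\N$, let $\nu_t=\int m^{\otimes\N}P_t(\mathrm dm)$. Let $\mathsf m(x)$ be the weak limit of $k^{-1}\sum_{i\le k}\delta_{x^i}$ if it exists, and $\delta_0$ otherwise. Under $\nu_t$, the measure $\mathsf m$ has law $P_t$, and given $\mathsf m$ the coordinates are i.i.d.\ with law $\mathsf m$. Define
\[
\beta^i=b(t,\mathsf m,x^i),\qquad\alpha^{ij}=\gamma(t,\mathsf m,x^i)\gamma(t,\mathsf m,x^j)^\top+\delta_{ij}\,\sigma\sigma^\top(t,\mathsf m,x^i).
\]
These belong to $L^1(\mathrm dt\,\mathrm d\nu_t)$ by \eqref{integ2}, and $(\alpha^{ij})$ is positive semidefinite. Let $\mathcal K_t$ be the diffusion operator with these coefficients. Taking $f(z)=z_1\cdots z_k$ in \eqref{FPE} gives
\begin{equation}\label{particleFP}
\langle\nu_t-\nu_0,g\rangle=\int_0^t\langle\nu_s,\mathcal K_sg\rangle\d s
\end{equation}
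for $g(x)=\prod_{i\le k}\psi_i(x^i)$. By linearity and approximation in $C^2$, the same holds for all $g\in C_c^\infty((\R^d)^k)$.

\medskip

\noindent\textbf{Step 2 (An exchangeable solution).}
Condition the coefficients with indices $i,j\le k$ on $(t,x^1,\ldots,x^k)$ under $\mathrm dt\,\mathrm d\nu_t$. By \eqref{particleFP}, the $k$-particle marginals of $\nu_t$ solve the resulting Fokker-Planck equation. Let $\eta^k$ solve the martingale problem with these marginals. Averaging over permutations, we may assume that $\eta^k$ is exchangeable. We regard it as a law on $C([0,T];E)$ by setting the other coordinates to zero.

The drift and diffusion of the first particle are conditional expectations of fixed integrable functions, so they are uniformly integrable under $\mathrm dt\otimes\eta^k$. Split its increments according to whether the sum of their norms exceeds $R$. The bounded part is tight by Kolmogorov's criterion. By Doob's inequality, the supremum of the remainder tends to zero in probability as $R\to\infty$, uniformly in $k$. Thus $(\eta^k)$ is tight. Let $\eta$ be a limit point. It is exchangeable and has marginals $\nu_t$.

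Take $g$ as above and $s<t$. Let $h$ be a continuous function of finitely many paths up to time $s$, with $|h|\le1$. Let $\ell$ be a bounded continuous function of time and finitely many coordinates. For large $k$, Jensen's inequality gives
\[
\Big|\E_{\eta^k}\Big[h\Big(g(X_t)-g(X_s)-\int_s^t\ell(r,X_r)\d r\Big)\Big]\Big|\le\|\mathcal Kg-\ell\|_{L^1(\mathrm dr\,\mathrm d\nu_r)} .
\]
Let $k\to\infty$ and then $\ell\to\mathcal Kg$ in $L^1$. This shows that $\eta$ solves the martingale problem for $\mathcal K$. Hence, under $\eta$, the processes $M^i=X^i-X^i_0-\int\beta^i\d t$ are square-integrable continuous martingales with $\mathrm d\langle M^i,M^j\rangle=\alpha^{ij}\d t$.

\medskip

\noindent\textbf{Step 3 (The common noise).}
By de Finetti's theorem, the paths $X^i$ are i.i.d.\ given their limiting empirical measure $\Lambda$. Let $\Lambda_t$ be the image of $\Lambda$ under stopping at $t$, and $\mu_t$ its time-$t$ marginal. Then $\mu_t=\mathsf m(X_t)$ a.s., so $\L(\mu_t)=P_t$.

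Adjoin independent Brownian motions $B'$ and $W'$ of dimensions $n$ and $d$. Let $\HH$ be generated by $B'$, $W'$ and all the particles, and let $\G_t=\sigma(\Lambda_t)\vee\F^{B'}_t$. We complete all filtrations; note that $\GG\subset\HH$. Write $\gamma^i_t=\gamma(t,\mu_t,X^i_t)$, and similarly $\sigma^i_t$.

For $u\in C_c(\R^d;\R^d)$, put $v^u(t,m)=\langle m,\gamma(t,m,\cdot)^\top u\rangle$. By approximation with Riemann sums, $\int_0^tu(X^i_s)\cdot\mathrm dM^i_s$ is a Borel function of $(X^i_{\cdot\wedge t},\Lambda_t)$, the same for all $i$. By the conditional law of large numbers, the averages of these integrals over $i\le k$ converge in $L^2$ to a $\G_t$-measurable variable $R^u_t$. By Doob's inequality, $R^u$ is a continuous square-integrable $\HH$-martingale. The same law of large numbers identifies the limiting covariations, since the diagonal terms are $O(1/k)$:
\[
\mathrm d\langle M^i,R^u\rangle_t=\gamma^i_t\,v^u(t,\mu_t)\d t,\qquad\mathrm d\langle R^u,R^{u'}\rangle_t=(v^u\cdot v^{u'})(t,\mu_t)\d t .
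\]

Choose a uniformly dense sequence $(u_j)$. Gram-Schmidt gives Borel functions $e_l=\sum_{j\le l}c_{lj}v^{u_j}$ of $(t,m)$ which are orthogonal and have norm $0$ or $1$. Let $\Pi=\sum_le_le_l^\top$. Whenever $\gamma(t,m,\cdot)\in L^2(m)$, we have $(I-\Pi)v^u=0$ for all $u$, and hence $\gamma\Pi=\gamma$ $m$-a.e. Evaluating the integrands at $(t,\mu_t)$, define
\[
S^l=\int\sum_{j\le l}c_{lj}\d R^{u_j},\qquad B=\sum_l\int e_l\d S^l+\int(I-\Pi)\d B' .
\]
The first expression is a vector stochastic integral, with $\mathrm d\langle S^l,S^k\rangle=\delta_{lk}|e_l|^2\d t$. Each coordinate of the second converges in $L^2$. The process $B$ is $\GG$-adapted, and it is an $\HH$-Brownian motion by L\'evy's theorem. Moreover, $\mathrm d\langle M^i,B\rangle=\gamma^i\Pi\d t=\gamma^i\d t$. Therefore $D^i=M^i-\int\gamma^i\d B$ satisfies
\begin{equation}\label{Dorth}
\mathrm d\langle D^i,D^j\rangle=\delta_{ij}\,\sigma^i(\sigma^i)^\top\d t .
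\end{equation}

\medskip

\noindent\textbf{Step 4 (The private noise).}
Let $\zeta$ be bounded and $\G_T$-measurable, and let $h$ be a bounded Borel function of a path up to time $s<t$. By exchangeability,
\[
\E\big[\zeta h(X^1)(D^1_t-D^1_s)\big]=\E\Big[\zeta\,\frac1k\sum_{i\le k}h(X^i)(D^i_t-D^i_s)\Big].
\]
The summands are orthogonal by \eqref{Dorth}, so the right side tends to zero. Set $X=X^1$ and $\F_t=\G_t\vee\F^X_t\vee\F^{W'}_t$. Then $D^1$ is $\FF$-adapted, and we have shown that it is a martingale for $(\F_t\vee\G_T)_t$. With $\sigma^+$ the pseudoinverse of $\sigma^1$, the process
\[
W=\int\sigma^+\d D^1+\int(I-\sigma^+\sigma^1)\d W'
\]
is $\FF$-adapted, is a Brownian motion for $(\F_t\vee\G_T)_t$, and satisfies $D^1=\int\sigma^1\d W$. This gives \eqref{MKV}. Finally, given $\G_T$, the pair $(X_{\cdot\wedge t},W'_{\cdot\wedge t})$ has law $\Lambda_t$ times a stopped Wiener measure. This law is $\G_t$-measurable, which proves \eqref{compat} and $\mu_t=\L(X_t\,|\,\G_t)$. \qed

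\section{Proof of the mimicking result, Theorem \ref{thm:mimic}}\label{sec:mimic}

Regard processes as random variables on $[0,T]\times\Omega$ under $T^{-1}\mathrm dt\otimes\PP$, with expectation $\bar\E$. Take $\GG$-progressive versions of the $Z^\varphi$, and set $\Theta=(t,\mu_t)$. Since $\L(X_t\,|\,\G_t)=\mu_t$, conditionally on $\Theta$ the variable $X$ has law $\mu$ and is independent of $(Z^{\varphi_j})_j$.

\medskip

\noindent\textbf{Step 1 (The common noise coefficient).}
Apply Gram-Schmidt to $(Z^{\varphi_j})_j$ for the conditional inner product $\bar\E[U\cdot V\,|\,\Theta]$, discarding null vectors. The number $r(\Theta)$ of vectors obtained is at most $n_*$. We get $\GG$-progressive $\R^n$-valued processes $\zeta^l$, $l\le n_*$, each a linear combination of the $Z^{\varphi_j}$ with $\Theta$-measurable coefficients, such that
\[
\bar\E[\zeta^l\cdot\zeta^k\,|\,\Theta]=\delta_{lk}\mathbf 1_{\{l\le r(\Theta)\}} .
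\]
Define the $l$th column of $\widehat\gamma$ by
\[
\widehat\gamma^l(\Theta,X)=\bar\E[\gamma\zeta^l\,|\,\Theta,X].
\]
Since $\zeta^l$ is $\GG$-progressive,
\[
\langle\mu,\widehat\gamma^l(\Theta,\cdot)\cdot\nabla\varphi\rangle=\bar\E[\nabla\varphi(X)\cdot\gamma\zeta^l\,|\,\Theta]=\bar\E[Z^\varphi\cdot\zeta^l\,|\,\Theta].
\]
By Parseval's identity and the density of $(\varphi_j)$, for all $\varphi,\psi\in C_c^\infty(\R^d)$,
\begin{equation}\label{parseval}
\langle\mu,\widehat\gamma^\top\nabla\varphi\rangle\cdot\langle\mu,\widehat\gamma^\top\nabla\psi\rangle=\bar\E[Z^\varphi\cdot Z^\psi\,|\,\Theta].
\end{equation}

\medskip

\noindent\textbf{Step 2 (The other coefficients).}
By the conditional independence noted above, the nonzero $\zeta^l$ remain orthonormal given $(\Theta,X)$. Bessel's inequality yields, for $v\in\R^d$,
\[
|\widehat\gamma^\top v|^2=\sum_l\bar\E[\gamma^\top v\cdot\zeta^l\,|\,\Theta,X]^2\le\bar\E\big[|\gamma^\top v|^2\,\big|\,\Theta,X\big].
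\]
So if $\widehat b=\bar\E[b\,|\,\Theta,X]$ and $\widehat a=\bar\E[a\,|\,\Theta,X]$, then $\widehat a-\widehat\gamma\widehat\gamma^\top$ is positive semidefinite a.e. Let $\widehat\sigma$ be its square root, and set the coefficients to zero on the exceptional set. Condition \eqref{integ2} follows from \eqref{integ}.

\medskip

\noindent\textbf{Step 3 (Superposition).}
Apply It\^o's formula to $F(\mu_t)$ using \eqref{SPDEgen}, and take expectations. The derivatives of $f$ are bounded functions of $\mu_t$. In the first-order terms, the tower property replaces $(b,a)$ by $(\widehat b,\widehat a)$. The second-order terms are given by \eqref{parseval}. Thus $\L(\mu_t)$ solves \eqref{FPE} with coefficients $(\widehat b,\widehat\sigma,\widehat\gamma)$, and Theorem \ref{thm:super} applies. \qed

\section{Rigidity for generic diffusions on a torus}\label{sec:rigid}

Fix $N\in\{1,2,\ldots,\infty\}$. Indices $j$ range over the positive integers up to $N$. Let $\T=\R/2\pi\Z$, and let $\lambda$ be the uniform probability on $\T^N$. A \emph{smooth} function on $[0,1]\times\T^N$ or $\T^N$ means a $C^\infty$ function of finitely many coordinates.

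Let $\A$ be the set of families $a=(a_j)$ of continuous functions on $[0,1]\times\T^N$ with $|a_j-1|\le2^{-j-1}$. It is complete for $\|a-a'\|=\sup_j\|a_j-a'_j\|_\infty$. Let $\A_0$ be the dense subset on which all $a_j$ are smooth, all inequalities are strict, and $a_j\equiv1$ for all but finitely many $j$.

Fix probabilities $p_j>0$ with sum one. For $a\in\A$, consider the $\T^N$-valued equation
\begin{equation}\label{factor}
\d Y_t=\sqrt{2a_I(t,Y_t)}\;e_I\d B_t,\qquad t\in[0,1],\qquad(I,Y_0)\sim p\otimes\lambda .
\end{equation}
Here $B$ is a scalar Brownian motion independent of $(I,Y_0)$, and $e_j$ is the $j$th coordinate direction. Only the coordinate $I$ moves. Weak solutions exist by Skorokhod's theorem, since the coefficient is bounded and continuous.

\begin{proposition}\label{prop:rigid}
For every $a$ in a dense $G_\delta$ subset of $\A$, the following hold.
\begin{enumerate}[(1)]
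\item The solution of \eqref{factor} is pathwise unique and adapted to the completed filtration generated by $(I,Y_0,B)$.
\item For a.e.\ $t$, the law of $Y_t$ given $I=j$ has a density $\rho_j(t,\cdot)$ with respect to $\lambda$. The set where all $\rho_j$ are positive has $\mathrm dt\otimes\lambda$-measure at least $2/3$.
\item Let $\widehat Y$ be a $\T^N$-valued process on $(0,1]$ with $\L(\widehat Y_t)=\L(Y_t)$ for all $t$. Suppose that
\[
\d\widehat Y^j_t=\beta^j_t\d t+\Gamma^j_t\cdot\mathrm d\widehat B_t,\qquad\E\int_s^1(|\beta^j_t|+|\Gamma^j_t|^2)\d t<\infty\quad\text{for all $j$ and $s>0$},
\]
where $\widehat B$ is a Brownian motion of any dimension. Put $\rho=\sum_jp_j\rho_j$. Then, for a.e.\ $t$, $\L(Y_t)$-a.e.\ $y$, and all finitely supported $\xi\in\R^N$,
\begin{equation}\label{minimal}
\E\Big[\Big|\sum_j\xi_j\Gamma^j_t\Big|^2\,\Big|\,\widehat Y_t=y\Big]\ge2\sum_j\xi_j^2\,\frac{p_ja_j\rho_j}{\rho}(t,y).
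\end{equation}
\end{enumerate}
\end{proposition}

The right side of \eqref{minimal} is the projected diffusion matrix of $Y$ itself. For $N=1$, the proposition says in particular that, generically, no process with absolutely continuous paths and integrable velocity has the marginals of $Y$.

For $a\in\A_0$, equation \eqref{factor} has Lipschitz coefficients, and $\rho_j$ is the unique smooth solution of
\begin{equation}\label{heat}
\partial_t\rho_j=\partial_j^2(a_j\rho_j),\qquad\rho_j(0,\cdot)=1 .
\end{equation}
This is a uniformly parabolic equation on a circle, with the other coordinates as parameters, so $\rho_j>0$.

Let $\xi\in\Z^N$ be nonzero and finitely supported. Under $\lambda$, the variable $\xi\cdot y$ is uniform on $\T$. For a closed arc $J\subset\T$ of normalized length $|J|>0$ and a solution $Y$ of \eqref{factor}, put
\[
h_{\xi,J}(t)=|J|^{-1}\,\PP(\xi\cdot Y_t\in J,\ \xi_I\ne0).
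\]
The next lemma shows that a uniformly small change of $a$ can almost empty a thin slab at most times.

\begin{lemma}\label{lem:slab}
Let $a\in\A_0$, let $\xi$ be as above, let $O\subset\T$ be a nonempty open arc, and let $\eta>0$. There are $a'\in\A_0$ with $\|a'-a\|\le\eta$ and a closed arc $J\subset O$ such that the solution for $a'$ satisfies
\[
\int_0^11\wedge h_{\xi,J}(t)\d t<\eta .
\]
\end{lemma}

\noindent\textbf{Proof.} Decrease $\eta\le1$ so that changing the $a_j$ with $\xi_j\neq0$ by at most $\eta$ preserves the strict inequalities defining $\A_0$. Only these finitely many $a_j$ will be changed. Fix $c\in O$, and put $\Sigma=[0,1]\times\{y:\xi\cdot y=c\}$.

\medskip

\noindent\textbf{Step 1 (One oscillation).}
Fix $j$ with $\xi_j\ne0$, and drop it from $a_j$ and $\rho_j$. Let $(a,\rho)$ be any smooth pair solving \eqref{heat} with $\frac12\le a\le2$, and write $g=a\rho$. Let $r=\xi\cdot y-c\in(-\pi,\pi]$. Choose $\chi\in C_c^\infty((-1,1))$ equal to $1$ near $0$. For $\varepsilon>0$ and $\omega\ge1$, put
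\[
u=\sqrt\omega\,r,\qquad z=\frac{e^{\ii\pi/4}}{|\xi_j|\sqrt{a(t,y)}},\qquad\Phi=\frac{\varepsilon t}{\omega}\,g\,\chi(u)\operatorname{Im}e^{\ii\omega t+zu}.
\]
The function $\Phi$ is smooth, and vanishes at $t=0$ and outside the slab $|r|\le\omega^{-1/2}$. Define
\[
\widetilde\rho=\rho+\partial_j^2\Phi,\qquad\widetilde g=g+\partial_t\Phi,\qquad\widetilde a=\widetilde g/\widetilde\rho .
\]
Then $\partial_t\widetilde\rho=\partial_j^2\widetilde g$ and $\widetilde\rho(0,\cdot)=1$. As $\omega\to\infty$, uniformly in $(t,y)$,
\begin{align*}
\partial_t\Phi&=\varepsilon t\,g\,\chi(u)\operatorname{Re}e^{\ii\omega t+zu}+O(\omega^{-1}),\\
\partial_j^2\Phi&=\varepsilon t\,g\,\xi_j^2\operatorname{Im}\big[e^{\ii\omega t}\,\partial_u^2(\chi(u)e^{zu})\big]+O(\omega^{-1/2}),
\end{align*}
where $\partial_u$ treats $z$ as a constant. Since $|z|\le\sqrt2$ and $g\le2\rho$, the leading terms are bounded by $C\varepsilon g$ and $C\varepsilon\rho$ respectively, with $C$ depending only on $\xi$ and $\chi$. So there is $C_\xi\ge2$, independent of $(a,\rho)$, such that for $\varepsilon\le1/C_\xi$ and all sufficiently large $\omega$,
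\begin{equation}\label{small}
\widetilde\rho>0,\qquad|\widetilde a-a|\le C_\xi\varepsilon .
\end{equation}
On $\Sigma$ we have $u=0$. Because $\xi_j^2z^2=\ii/a$, both functions are multiplied there by the same factor:
\begin{equation}\label{centre}
\widetilde\rho/\rho=1+\varepsilon t\cos\omega t+o(1),\qquad\widetilde g/g=1+\varepsilon t\cos\omega t+o(1).
\end{equation}
In particular, $\widetilde a-a\to0$ uniformly on $\Sigma$.

\medskip

\noindent\textbf{Step 2 (Iteration).}
Return to the given $a$, take $\varepsilon=\eta/(2C_\xi)$, and fix $K\in\N$. We apply Step 1 a total of $K$ times, with frequencies $\omega_1<\cdots<\omega_K$ in $2\pi\N$ which are the same for all $j$ with $\xi_j\ne0$. We claim that the resulting pairs $(a^k_j,\rho^k_j)$ can be made to satisfy
\begin{enumerate}[(a)]
\item $|a^k_j-a_j|\le\eta$ everywhere,
\item $|a^k_j-a_j|<\eta/2$ on $\Sigma$,
\item $\rho^k_j\le(1+1/K)^k\|\rho_j\|_\infty\prod_{l\le k}(1+\varepsilon t\cos\omega_lt)$ on $\Sigma$.
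\end{enumerate}
These hold for $k=0$. Suppose they hold for $k$. By continuity and compactness, (b) holds on the entire slab $|r|\le\omega_{k+1}^{-1/2}$ when $\omega_{k+1}$ is large. Nothing changes outside this slab, so \eqref{small} gives (a) for $k+1$. Increasing $\omega_{k+1}$ further, \eqref{centre} gives (b) and (c). This proves the claim.

\medskip

\noindent\textbf{Step 3 (Decay of the product).}
Let $\Pi_K(t)=\prod_{l\le K}(1+\varepsilon t\cos\omega_lt)$. Since $\log(1+x)\le x-x^2/4$ for $|x|\le1/2$,
\[
\log\Pi_K(t)\le\varepsilon tS_1(t)-\frac{\varepsilon^2t^2}{8}\big(K+S_2(t)\big),\qquad S_i(t)=\sum_{l\le K}\cos(i\omega_lt),\quad i=1,2.
\]
By orthogonality, $\|S_i\|^2_{L^2(0,1)}=K/2$. Hence $|S_1|,|S_2|\le K^{3/4}$ outside a set of measure at most $K^{-1/2}$. Off that set, and for $t\ge K^{-1/16}$,
\[
\log\Pi_K(t)\le2K^{3/4}-\varepsilon^2K^{7/8}/8 .
\]
Thus $\Pi_K\to0$ in measure, at a rate independent of the frequencies.

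Put $C'=e\sum_{\xi_j\ne0}\|\rho_j\|_\infty$, and choose $K$ so that $\int_0^11\wedge(C'\Pi_K)\d t<\eta/2$ for every choice of frequencies. Let $a'=a^K$. By uniqueness for \eqref{heat}, its densities are the $\rho^K_j$. By (c) and continuity, a sufficiently short arc $J$ around $c$ satisfies $h_{\xi,J}\le C'\Pi_K+\eta/2$. \qed

\medskip

\noindent\textbf{Proof of Proposition \ref{prop:rigid}. Step 1 (The generic set).}
Let $Y$ solve \eqref{factor} for some $a\in\A$. Let $Y'$ be the strong solution for $a'\in\A_0$ with the same $(I,Y_0,B)$. Lifting the moving coordinate to $\R$, Doob's and Gronwall's inequalities give
\begin{equation}\label{stable}
\E\sup_t|Y_t-Y'_t|^2\le C(a')\,\|a-a'\|^2 .
\end{equation}
For $k\in\N$, let $\mathcal U_k$ be the union over $a'\in\A_0$ of the open balls with centre $a'$ and radius $k^{-1}(1+C(a'))^{-1/2}$. This set is open and dense.

Next fix $\xi$, an open arc $O$ from a countable base of $\T$, and $k\in\N$. Lemma \ref{lem:slab} provides a dense set of $a'\in\A_0$, each with a closed arc $J\subset O$ such that
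\begin{equation}\label{thin}
\int_0^11\wedge h_{\xi,J}\d t<1/k .
\end{equation}
Each such $a'$ has an open neighbourhood in which \eqref{thin} holds, with the same $J$, for every solution of \eqref{factor}. Indeed, if $a^l\to a'$, then \eqref{stable} and the portmanteau theorem give $\limsup_lh^l_{\xi,J}(t)\le h'_{\xi,J}(t)$ for each $t$, and Fatou's lemma applies. The union $\mathcal U_{\xi,O,k}$ of these neighbourhoods is open and dense.

By Baire's theorem, the intersection of all the sets $\mathcal U_k$ and $\mathcal U_{\xi,O,k}$ is a dense $G_\delta$. Fix $a$ in it. By \eqref{stable}, every solution is the $L^2$ limit of the strong solutions for a fixed sequence in $\A_0$. This proves (1).

\medskip

\noindent\textbf{Step 2 (Densities).}
First consider coefficients in $\A_0$, and let $w=\rho_j-1$. It has mean zero in $y_j$, so we may solve $\partial_j^2v=-w$. By \eqref{heat},
\[
\frac12\frac{\mathrm d}{\mathrm dt}\int|\partial_jv|^2\d\lambda=-\int a_j\rho_jw\d\lambda=-\int a_jw^2\d\lambda-\int(a_j-1)w\d\lambda .
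\]
Integrating in time gives $\frac34\|w\|^2\le2^{-j-1}\|w\|$ in $L^2(\mathrm dt\otimes\lambda)$, so $\|\rho_j-1\|\le2^{-j}$. By weak compactness in $L^2$, the limiting process also has densities satisfying this bound. Hence $\{\rho_j=0\}$ has measure at most $4^{-j}$. Summing over $j$ proves (2).

\medskip

\noindent\textbf{Step 3 (Comparison of diffusion matrices).}
Let $\widehat Y$ be as in (3), and define
\[
C_{jk}=\tfrac12\E[\Gamma^j_t\cdot\Gamma^k_t\,|\,\widehat Y_t=y]\,\rho,\qquad F_j=\E[\beta^j_t\,|\,\widehat Y_t=y]\,\rho,\qquad\Delta_{jk}=C_{jk}-\delta_{jk}\,p_ja_j\rho_j .
\]
For a.e.\ $t$, these functions belong to $L^1(\lambda)$. Differentiating $\E f(\widehat Y_t)=\E f(Y_t)$ shows that, for a.e.\ $t$,
\begin{equation}\label{kernel}
\int\Big(\sum_{j,k}\Delta_{jk}\,\partial_j\partial_kf+\sum_jF_j\,\partial_jf\Big)\d\lambda=0
\end{equation}
for all trigonometric polynomials $f$, and therefore for all smooth $f$. Also, by \eqref{thin} and extraction of subsequences, a.e.\ $t$ has the following property: for every $\xi$ and every $O$ in the base, there are closed arcs $J_l\subset O$ with $h_{\xi,J_l}(t)\to0$. Fix a time with all these properties.

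Fix a nonzero finitely supported $\xi\in\Z^N$ and a smooth $\psi\ge0$. Put $\Delta_\xi=\sum_{j,k}\xi_j\xi_k\Delta_{jk}$. Take $f(y)=\psi(y)\varphi(\xi\cdot y)$ in \eqref{kernel}, with $\varphi\in C^\infty(\T)$, and condition on $\xi\cdot y$ under $\lambda$. We obtain
\[
\int_\T\big(H_2\varphi''+H_1\varphi'+H_0\varphi\big)=0,\qquad H_2(r)=\E_\lambda[\psi\Delta_\xi\,|\,\xi\cdot y=r],
\]
for some $H_0,H_1\in L^1(\T)$ independent of $\varphi$. Thus $(H_2'-H_1)'=-H_0$ as distributions. It follows that $H_2'\in L^1(\T)$, so $H_2$ has a continuous version.

The matrix $(C_{jk})$ is positive semidefinite and $a_j\le2$. Hence the average of $H_2$ over $J_l$ is at least
\[
-2\|\psi\|_\infty|\xi|^2\,h_{\xi,J_l}(t),
\]
which tends to zero. So $\sup_OH_2\ge0$ for every $O$ in the base. By continuity, $H_2\ge0$ everywhere, and therefore $\int\psi\Delta_\xi\d\lambda\ge0$. As $\psi\ge0$ was arbitrary, $\Delta_\xi\ge0$ a.e. This is \eqref{minimal} for integer vectors. Homogeneity and continuity extend it to real vectors. \qed

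\section{Proof of the lower bound, Theorem \ref{thm:lower}}\label{sec:lower}

\noindent\textbf{Step 1 (Embedding the torus in $\P(\R)$).}
Choose nonzero functions $\psi_l\in C_c^\infty((0,1))$, $l\le2N$, with disjoint supports and with $\sum_l\|\psi_l\|_{C^r}<\infty$ for every $r$. We may multiply them all by a small constant. Let $q_t$ be the centred Gaussian density of variance $1+t$, and let $\kappa(t)=(t-1)_+^2$. For $t\in[0,2]$ and $y\in\T^N$, put
\[
u(t,y,x)=\kappa(t)\sum_j\big(\psi_{2j-1}(x)\cos y_j+\psi_{2j}(x)\sin y_j\big),\qquad m_t(y)=q_t+\partial_xu(t,y,\cdot).
\]
If the constant is small, then $m_t(y)$ is a probability density with $m_t(y)\ge q_t/2$. With $\phi_l=\psi_l'/\|\psi_l'\|_{L^2}^2$, we have
\begin{equation}\label{decode}
\langle m_t(y)-q_t,\phi_{2j-1}\rangle=\kappa(t)\cos y_j,\qquad\langle m_t(y)-q_t,\phi_{2j}\rangle=\kappa(t)\sin y_j .
\end{equation}
In particular, $y\mapsto m_t(y)$ is injective for $t>1$.

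\medskip

\noindent\textbf{Step 2 (The process).}
Take $a$ as in Proposition \ref{prop:rigid}, and shift its time interval to $[1,2]$. Let $(I,Y_1)$ be a Borel function of $B_1$ with law $p\otimes\lambda$. Let $(Y_t)_{t\in[1,2]}$ solve \eqref{factor}, driven by $B_t-B_1$. It is $\GG$-adapted by Proposition \ref{prop:rigid}(1). Put $\mu_t=m_t(Y_t)$, which means $\mu_t=q_t$ for $t\le1$.

By It\^o's formula, $\mathrm du(t,Y_t,x)=U_t(x)\d t+V_t(x)\d B_t$, where
\[
U=\partial_tu+a_I\,\partial_{y_I}^2u,\qquad V=\sqrt{2a_I}\;\partial_{y_I}u .
\]
Both fields are continuous in $t$ and vanish for $t\le1$. Define
\[
\gamma_t=-\frac{V_t}{\mu_t},\qquad b_t=\frac{\frac12\partial_x^2u+\frac12\partial_x(\gamma_t^2\mu_t)-U_t}{\mu_t}.
\]
These satisfy assertion (1) of the theorem if the constant in Step 1 is small enough. Since $\partial_tq=\frac12\partial_x^2q$, direct substitution gives
\begin{equation}\label{linearSPDE}
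\d\mu_t=\Big(\tfrac12\partial_x^2\big((1+\gamma_t^2)\mu_t\big)-\partial_x(b_t\mu_t)\Big)\d t-\partial_x(\gamma_t\mu_t)\d B_t,\qquad\mu_0=q_0 .
\end{equation}
Let $X$ be the strong solution in assertion (2). By \eqref{SPDEgen}, $\L(X_t\,|\,\G_t)$ solves the same linear equation. Such an equation has at most one probability-valued solution when the initial density is in $L^2$ and the coefficients are bounded together with their first two $x$-derivatives \cite[Proposition 3.2]{LSZ}. Therefore $\mu_t=\L(X_t\,|\,\G_t)$.

\medskip

\noindent\textbf{Step 3 (Any mimicking process).}
Let $\widehat X$ be Markovian with $\widehat n$ common noises, and suppose it mimics $X$. For each $t$, the measure $\widehat\mu_t$ lies a.s.\ in $m_t(\T^N)$. By continuity and compactness, this holds simultaneously for all $t$. Hence $\widehat\mu_t=m_t(\widehat Y_t)$ on $(1,2]$, where $\widehat Y$ is continuous and $\L(\widehat Y_t)=\L(Y_t)$.

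By \eqref{decode} and \eqref{SPDE}, $\cos\widehat Y^j$ and $\sin\widehat Y^j$ are It\^o processes on compact subintervals of $(1,2]$. Their drifts are integrable and their diffusion coefficients are square-integrable. The angle is locally a smooth function of these two processes, and
\[
\d\widehat Y^j=\cos\widehat Y^j\d(\sin\widehat Y^j)-\sin\widehat Y^j\d(\cos\widehat Y^j).
\]
So Proposition \ref{prop:rigid}(3) applies to $\widehat Y$. Because $\widehat X$ is Markovian, the coefficients $\Gamma^j_t\in\R^{\widehat n}$ are Borel functions of $(t,\widehat\mu_t)$, and thus of $(t,\widehat Y_t)$. The left side of \eqref{minimal} is therefore a quadratic form of rank at most $\widehat n$. By Proposition \ref{prop:rigid}(2), the right side is positive definite on a set of positive measure. Hence $\widehat n\ge N$, which is assertion (3).

\medskip

\noindent\textbf{Step 4 (The rank).}
Step 3 and Theorem \ref{thm:mimic} give $n_*\ge N$. Conversely, for $t>1$,
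\[
Z^\varphi_t=-\sqrt{2a_I}\int\varphi'(x)\,\partial_{y_I}u(t,Y_t,x)\d x,
\]
and $Y_t$ is a function of $\mu_t$. The matrix defining $n_*$ is thus a sum of $N$ matrices of rank at most one, indexed by the values of $I$. It vanishes for $t\le1$. So $n_*=N$. \qed

\begin{remark}
If $a\in\A_0$, the same construction still has rank $N$, but it can be mimicked with no common noise. Indeed, $\rho$ then solves a continuity equation with the smooth velocity $-p_j\partial_j(a_j\rho_j)/\rho$, and one may replace $Y$ by the solution of the corresponding ordinary differential equation. The lower bound is therefore not a consequence of the rank alone.
\end{remark}

\section{Uniqueness for the SPDE without uniqueness for the SDE}\label{sec:unique}

This section proves Theorem \ref{thm:nonunique}. The population collapses to a point at time $1$ and then spreads out again. A mean field feedback forces the shape in which it spreads, but vanishes once that shape is attained. Individuals are then free to exchange places at time $1$.

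\medskip

\noindent\textbf{Step 1 (The coefficients).}
Let $c(z)=\max(-1,\min(z,1))$ and $w(z)=(1-|z|)_+$. The equation
\begin{equation}\label{aux}
\d Z_r=-Z_r\d r+w(Z_r)\d W_r
\end{equation}
preserves $[-1,1]$. Since $w$ is $1$-Lipschitz, synchronous coupling shows that its semigroup contracts $\W_2$ by the factor $e^{-r/2}$. It therefore has a unique invariant law $\pi$. This law is symmetric, and $\pi\ne\delta_0$ because $w(0)\neq0$.

Write $\tau=t-1$. For $\tau\ne0$ and $m\in\P_1(\R)$ with mean $\bar m$, put $z=(x-\bar m)/\tau^2$ and
\[
\theta=\W_2\big(m\circ c(z)^{-1},\pi\big)\le2,\qquad D=\int(|z|-1)_+\,m(\mathrm dx),\qquad\chi=(1-D)_+ .
\]
Define
\[
(b,\sigma)(t,m,x)=\begin{cases}\big(2\tau c(z),\ 0\big),&\tau<0,\\[2pt]\big(\chi(2-\theta^2)\tau c(z),\ \chi\theta\tau^{3/2}w(z)\big),&\tau>0 .\end{cases}
\]
Set $b=\sigma=0$ if $\tau=0$ or $m\notin\P_1(\R)$. Then $|b|,|\sigma|\le2|\tau|$, and the stated continuity follows. The coefficients are invariant under simultaneous translation of $m$ and $x$. On $\{|\tau|\ge\varepsilon\}$ they are Lipschitz in $x$, and in $m\in\P_1(\R)$ with respect to $\W_2$.

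\medskip

\noindent\textbf{Step 2 (The equation without common noise).}
We claim that
\begin{equation}\label{det}
\partial_t\nu=\tfrac12\partial_x^2\big(\sigma^2(t,\nu_t,\cdot)\nu\big)-\partial_x\big(b(t,\nu_t,\cdot)\nu\big),\qquad\nu_s=m,
\end{equation}
has exactly one continuous solution for each $(s,m)$. By the superposition principle, any solution is the marginal flow of a process with $\mathrm dX=b\d t+\sigma\d W$. The coefficients are bounded, so finiteness of the first moment is preserved in both directions. If $m\notin\P_1(\R)$, the solution is constant. Otherwise it is $\W_1$-continuous, and Picard iteration gives existence and uniqueness on every compact time interval not containing $1$. A solution on $[s,1)$ extends uniquely to time $1$. It remains to treat $s=1$.

If $m$ is not a Dirac mass, then along any solution $\tau^2D\to\int|x-\bar m|\,m(\mathrm dx)>0$ as $t\downarrow1$. So $\chi=0$ for a short time. Every solution is thus initially constant, and the constant curve is initially a solution. The claim follows in this case.

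Now let $m$ be a Dirac mass, say $\delta_0$. Put $\Xi_t=X_t-\E X_t$ and $z_t=\Xi_t/\tau^2$. Since $\E z_t=0$, we have $|\E c(z_t)|\le D$. The drift of $\Xi$ is therefore bounded by
\[
2\tau\chi(1+D)\le2\tau .
\]
Its diffusion coefficient vanishes where $|\Xi|\ge\tau^2$. Hence $|\Xi_t|-\tau^2$ is nonincreasing on every interval on which it is positive, and so $|\Xi_t|\le\tau^2$ for all $t\geq1$. Consequently $D=0$, $\chi=1$, $\E X_t=0$, and
\[
\d z_t=-\frac{\theta_t^2}{\tau}z_t\d t+\frac{\theta_t}{\sqrt\tau}\,w(z_t)\d W_t,\qquad\theta_t=\W_2(\L(z_t),\pi).
\]
This is a deterministic time change of \eqref{aux}. Thus, for $1<t_0<t$,
\[
\theta_t\le\theta_{t_0}\exp\Big(-\frac12\int_{t_0}^t\frac{\theta_r^2}{r-1}\d r\Big).
\]
In particular, $\theta$ is nonincreasing. If $\theta_t>0$, the integral diverges as $t_0\downarrow1$, which forces $\theta_t=0$. So $\theta\equiv0$, and $\nu_t$ is the law of $\tau^2Z$ with $Z\sim\pi$. This curve does solve \eqref{det}, and the claim is proved.

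\medskip

\noindent\textbf{Step 3 (Adding the common noise).}
Since the coefficients are bounded, \eqref{SPDE} extends to the test functions $e^{\ii kx}$. Apply It\^o's product rule to $\langle\mu_t,e^{\ii k\cdot}\rangle e^{-\ii k(B_t-B_s)}$, and use translation invariance. The stochastic integrals cancel. We find that $\mu$ solves \eqref{SPDE} on $[s,2]$ if and only if $\mu_t*\delta_{-(B_t-B_s)}$ solves \eqref{det} a.s. Therefore
\[
\mu_t=S_{s,t}(\mu_s)*\delta_{B_t-B_s},
\]
where $S_{s,t}$ is the solution map of \eqref{det}. This map is Borel because the set of solutions is Borel. We obtain strong existence and pathwise uniqueness for \eqref{SPDE}, and existence for \eqref{FPE}. By Theorem \ref{thm:super}, every solution of \eqref{FPE} comes from a solution of \eqref{SPDE}, so it is determined by $P_s$. This proves (1).

\medskip

\noindent\textbf{Step 4 (Two solutions).}
Let $X_0\sim\pi$ be independent of $(W,B)$, and let $\GG$ be generated by $B$. Define
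\[
X^\pm_t=\begin{cases}B_t+\tau^2X_0,&t\le1,\\ B_t\pm\tau^2X_0,&t\ge1 .\end{cases}
\]
By the symmetry of $\pi$, both processes have as conditional law the law of $\tau^2X_0$ shifted by $B_t$. Along this flow, $\theta=0$ and $\chi=1$ for $t>1$. Hence both solve \eqref{MKV}. Their laws differ, because $\E[X_0X^\pm_2]=\pm\int z^2\,\pi(\mathrm dz)\ne0$. \qed

\appendix

\section{Lipschitz factor models}

\noindent\textbf{Proof of Proposition \ref{prop:lip}.}
We use the classical device of turning time into a parameter by Brownian scaling. For $\theta\in[0,1]$, solve on the original space
\[
\d U^\theta_s=\theta\,\mathfrak b(\theta s,\mu^\theta_s,U^\theta_s)\d s+\sqrt\theta\,\mathfrak s(\theta s,\mu^\theta_s,U^\theta_s)\d W_s+\sqrt\theta\,\mathfrak g(\theta s,\mu^\theta_s,U^\theta_s)\d B_s,
\]
with $U^\theta_0=U_0$ and $\mu^\theta_s=\L(X^\theta_s\,|\,\G_s)$. Picard iteration gives a unique solution. By \eqref{compat}, the iterates, and hence $(U^\theta,\mu^\theta)$, are measurable functions of $(U_0,\L(U_0|\G_0),W,B)$ determined by the coefficients. For $\theta>0$, the process $(U_{\theta s})_s$ solves the same equation with rescaled Brownian motions and filtrations. Thus $\L(\mu^\theta_T)=\L(\mu_{\theta T})$.

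Since $\E\W_2^2(\mu^\theta_s,\mu^{\theta'}_s)\le\E|U^\theta_s-U^{\theta'}_s|^2$, Gronwall's inequality gives
\[
\|U^\theta_T-U^{\theta'}_T\|_{L^2}\le C\big|\sqrt\theta-\sqrt{\theta'}\big| .
\]
The curve $t\mapsto X^{t/T}_T$ is therefore absolutely continuous in the Hilbert space $L^2$. So it has a version
\[
\widetilde X_t=X_0+\int_0^tV_s\d s,\qquad\|V_s\|_{L^2}\le Cs^{-1/2}.
\]
Take $\widetilde\G_t=\G_T$ and $\widetilde\F_t=\F_T\vee\F^{W'}_t$, with $W'$ a new independent Brownian motion. For these filtrations, $\widetilde X$ is a conditional It\^o process with $\sigma=0$ and no common noise. Its conditional law at time $t$ is $\mu^{t/T}_T$, so it mimics $X$. Now apply Theorem \ref{thm:mimic} to $\widetilde X$. \qed

\section{Uniqueness from the Fokker-Planck equation to the SPDE}

\noindent\textbf{Proof of Proposition \ref{prop:unique}.}
Let $\mu$ solve \eqref{SPDE}, and fix $0=t_1<\cdots<t_k<t_{k+1}$. For each test function $F$ in \eqref{FPE}, the stochastic integral in the It\^o expansion of $F(\mu_t)-F(\mu_{t_k})$ has zero conditional mean given $(\mu_{t_1},\ldots,\mu_{t_k})$. Apply this at rational times and to a countable family of test functions which is dense for the $C^2$ norms of $f$ (on compact sets) and of the $\psi_i$. It follows that, for a.e.\ value $(m_1,\ldots,m_k)$ of the conditioning variables, the conditional laws of $\mu_t$, $t\ge t_k$, satisfy \eqref{integ2} and solve \eqref{FPE} from $\delta_{m_k}$.

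Suppose two solutions have the same joint law at times $t_1,\ldots,t_k$. By the uniqueness hypothesis, their conditional laws at time $t_{k+1}$ agree almost everywhere. Induction on $k$ shows that all their finite-dimensional distributions agree. \qed

\end{document}
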